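\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bd}{\underline{d}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Derived categories of Quot schemes via Schur functors]{Derived categories of Quot schemes on curves via Schur functors}
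\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the semi-orthogonal decomposition of the derived category of the Quot scheme of finite length quotients on a smooth projective curve, for the explicit functors of Marian and Negu\c{t}. The proof compares these functors with the Schur functors of one tautological bundle, using the cohomology of projective bundles and Bott's theorem. The same tools recover the formula for Ext groups between exterior powers of tautological bundles.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quot schemes over curves}

Let $C$ be a smooth connected complex projective curve and $V$ a vector bundle of rank $r\geq 1$ on $C$. The subsheaves $E\subset V$ of colength $d$ form a smooth projective variety $\quot_d$ of dimension $rd$. We write $0\to\CE\to V\to\CF\to 0$ for the universal sequence on $\quot_d\times C$. The divisor of $\det\CE\to\det V$ defines the support map
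$$
\sigma:\quot_d\to C^{(d)}
$$
to the symmetric power of $C$. A line bundle $M$ on $C$ gives a tautological bundle $M^{[d]}$ of rank $d$ on $\quot_d$, with fibers $H^0(C,M\otimes V/E)$. We set
$$
T=\CO_C^{[d]}.
$$
The bounded derived category of coherent sheaves on a smooth variety $Y$ is denoted by $\DD_Y$. All push-forwards, pull-backs and tensor products are derived.

\subsection{Semi-orthogonal decomposition}

Let $\bd=(d_0,\dots,d_{r-1})$ be a composition of $d$ into non-negative parts, and put $C^{(\bd)}=C^{(d_0)}\times\dots\times C^{(d_{r-1})}$. Consider the variety of chains of subsheaves
$$
G_0\subset G_1\subset\dots\subset G_r=V,\qquad \text{length }G_{i+1}/G_i=d_i.
$$
It has a map $t_{\bd}$ to $\quot_d$ given by $G_0$, a map $s_{\bd}$ to $C^{(\bd)}$ given by the supports of the sheaves $G_{i+1}/G_i$, and a line bundle $\CL_{\bd}$ with fibers $\bigotimes_i\left(\det H^0(G_{i+1}/G_i)\right)^{\otimes i}$. Define
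\begin{equation}
\label{eqn:functor}
\Phi_{\bd}:\DD_{C^{(\bd)}}\to\DD_{\quot_d},\qquad \Phi_{\bd}(\gamma)=t_{\bd*}\left(\CL_{\bd}\otimes s_{\bd}^*\gamma\right).
\end{equation}
These are the functors $\widetilde e^{\,\mathrm{red}}_{\bd}$ of Marian and Negu\c{t} \cite[\S 5.3]{mn}. Our purpose is to give a simple proof of their main theorem \cite[Theorem 2 and \S 5.6]{mn}.

\begin{theorem}
\label{thm:semi}
The functors \eqref{eqn:functor} are fully faithful, and
$$
\Hom_{\quot_d}\left(\Phi_{\bd}(\gamma),\Phi_{\bd'}(\gamma')\right)=0\qquad\text{if }\bd<\bd'\text{ lexicographically},
$$
for all $\gamma$ and $\gamma'$. The smallest triangulated subcategory which contains all their essential images is $\DD_{\quot_d}$.
\end{theorem}

Here is the idea. Encode $\bd$ by the non-decreasing sequence $\lambda$ in which $i$ occurs $d_i$ times, and regard $\lambda$ as a highest weight of $GL_d$. There is a natural map from the corresponding Schur functor of $T$,
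$$
u_\lambda:S^\lambda T\to\Phi_\lambda(\CO).
$$
Morphisms from $S^\mu T$ to $\Phi_\lambda(\gamma)$ can be computed on a tower of $\BP^{r-1}$-bundles. They vanish if $\mu>\lambda$ lexicographically, and they give $H^\bullet(\gamma)$ if $\mu=\lambda$ (Proposition \ref{prop:hom}). On the other hand, locally on $C^{(d)}$ a Koszul complex builds the cone of $u_\lambda$ out of bundles $S^\mu T$ with $\mu>\lambda$ (Proposition \ref{prop:koszul}). We may therefore replace $\Phi_\lambda(\CO)$ by a vector bundle in every Hom space that we need. Since $\CO$ generates $\DD_{C^{(\bd)}}$ locally, this suffices.

\begin{remark}
\label{rem:earlier}
We know of two earlier proofs of a decomposition with these components. The first is due to Toda \cite{toda}. It gives a more general relative statement, using window theorems and categorified Hall products on stacks of representations of the framed one-loop quiver (see \cite{bpt} for a general theory of decompositions by Hall induction). The second is that of \cite{mn}. It starts from a categorical action of shifted quantum loop $\mathfrak{sl}_2$, whose construction involves a moduli space of quadruples and a rational singularities statement. It then identifies a composition of $2d$ functors by solving extension problems, and descends from $C^d$ to $C^{(\bd)}$ using the Grothendieck--Springer resolution.

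None of these steps is needed below. In particular, the commutation relations \cite[Theorem 1]{mn} are neither used nor reproved. No result of \cite{mn} or \cite{toda} is assumed.
\end{remark}

\begin{remark}
Our ingredients have the following sources. Pushing forward a Koszul complex by Bott's theorem is the method of Kempf, Lascoux and Weyman \cite{weyman}. Proposition \ref{prop:koszul} is a form of the resolutions in \cite{svdb} and \cite[Proposition 3.8]{hls}, which Toda \cite{toda} also uses to compare Schur functors with Hall products. A similar triangularity occurs in Bezrukavnikov's work on the nilpotent cone \cite{bez}. The tower of projective bundles is a standard tool \cite{bgs, mn}. Marian and Negu\c{t} use it, together with direct summands, to prove generation, and a case of Lemma \ref{lem:tower}(b) appears in \cite[\S 6.3]{mn}. What we add is the lexicographic argument of Proposition \ref{prop:hom}, and the observation that together with the Koszul complex it proves the whole theorem on the Quot scheme itself.
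\end{remark}

\subsection{Cohomology of tautological bundles}

The same tools shorten the proof of \cite[Theorem 3]{mn}, which had been conjectured in \cite{os, krug}. Symmetric and exterior powers of graded vector spaces are taken in the graded sense.

\begin{theorem}
\label{thm:taut}
Let $0\leq k<r$, let $M,M_1,\dots,M_k$ be line bundles on $C$, and let $0\leq \ell,\ell_1,\dots,\ell_k\leq d$. Put $m=\ell-\ell_1-\dots-\ell_k$. Then
\begin{multline*}
\Ext^\bullet_{\quot_d}\Big(\bigotimes_{i=1}^k\wedge^{\ell_i}M_i^{[d]},\ \wedge^\ell M^{[d]}\Big)\\
\cong\wedge^{m}H^\bullet(C,V\otimes M)\otimes S^{d-\ell}H^\bullet(C,\CO_C)\otimes\bigotimes_{i=1}^kS^{\ell_i}H^\bullet(C,M\otimes M_i^\vee),
\end{multline*}
where $\wedge^m=0$ for $m<0$.
\end{theorem}

The reduction of this formula to the cohomology of $\det M^{[d]}$ follows \cite[\S 6.3]{mn}. Its two inputs, Propositions \ref{prop:det} and \ref{prop:wedge}, are proved in \cite{mn} by tracking symmetric group actions through iterated extensions, and we give different proofs of both. Theorem \ref{thm:semi} does not depend on this part.

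\section{Fundamentals}

\subsection{Weights}

Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\BZ^d$, and let $<$ denote the lexicographic order. We call $\lambda\in\BZ^d$ \emph{dominant} if $\lambda_1\leq\dots\leq\lambda_d$. The positive roots are then $\varepsilon_j-\varepsilon_i$ for $i<j$, and we write $\nu\preceq\lambda$ if $\lambda-\nu$ is a (possibly empty) sum of positive roots. Note the reversal
\begin{equation}
\label{eqn:orders}
\nu\prec\lambda\quad\Longrightarrow\quad\nu>\lambda.
\end{equation}
For dominant $\lambda$, let $S^\lambda$ be the irreducible representation of $GL_d$ with highest weight $\lambda$. We use the following standard facts.
\begin{itemize}
\item Every permutation of $\lambda$ is $\preceq\lambda$.
\item Every dominant $\mu\preceq\lambda$ has its entries in $[\lambda_1,\lambda_d]$.
\item The weight $\lambda$ occurs once in $S^\lambda$. The other weights are $\prec\lambda$ and have their entries in $[\lambda_1,\lambda_d]$.
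\end{itemize}

\subsection{Projective bundles and flag bundles}

Let $\pi:\BP(W)\to Y$ be the bundle of rank one quotients of a rank $r$ vector bundle on a smooth projective variety. Then
\begin{equation}
\label{eqn:proj}
\pi_*\CO=\CO,\qquad \pi_*\CO(n)=0\quad\text{for }-r<n<0.
\end{equation}
By the theorem of Beilinson and Orlov \cite{orlov}, the objects $\CO(n)\otimes\pi^*\gamma$ with $0\leq n<r$ and $\gamma\in\DD_Y$ generate the triangulated category $\DD_{\BP(W)}$.

Let $\phi:\Fl\to\quot_d$ be the bundle of complete flags $0=T_0\subset T_1\subset\dots\subset T_d=T$. Put $\CL_i=T_i/T_{i-1}$ and $\CL^\nu=\CL_1^{\nu_1}\otimes\dots\otimes\CL_d^{\nu_d}$. Let $\delta=(0,1,\dots,d-1)$. Bott's theorem (\cite{bott}, \cite[\S 4.1]{weyman}) says that $\phi_*\CL^\nu=0$ if $\nu+\delta$ has a repeated entry, and that otherwise
\begin{equation}
\label{eqn:bott}
\phi_*\CL^\nu\cong S^{w(\nu+\delta)-\delta}\,T\,[-\mathrm{length}(w)],
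\end{equation}
where $w\in S_d$ puts $\nu+\delta$ in increasing order. For dominant $\lambda$ this reads $\phi_*\CL^\lambda=S^\lambda T$. The bundle $\phi^*S^\lambda T$ has a filtration whose quotients are the $\CL^\nu$, where $\nu$ runs over the weights of $S^\lambda$ with multiplicity. Its last quotient is given by the evaluation map $\phi^*S^\lambda T\to\CL^\lambda$.

For $J\subset\{1,\dots,d-1\}$, let $\phi_J:\Fl_J\to\quot_d$ be the bundle of partial flags $(T_j)_{j\in J}$. Cutting after each $j\in J$ divides $\{1,\dots,d\}$ into \emph{blocks}. If $\nu$ is constant on blocks, then $\CL^\nu$ descends to a line bundle on $\Fl_J$, denoted in the same way.

\subsection{Nested Quot schemes}
\label{sub:nested}

Let $\X_J$ be the projective scheme of chains of subsheaves
$$
E_0\subset\dots\subset E_j\subset\dots\subset E_d=V,\qquad \text{length }V/E_j=d-j,
$$
indexed by $j\in J\cup\{0,d\}$. Choosing the subsheaves from $V$ downward presents $\X_J$ as a tower of relative Quot schemes. If $E$ is a rank $r$ bundle and $F$ has length $n$, then $\Ext^1(E,F)=0$ and $\dim\Hom(E,F)=rn$. Hence $\X_J$ is smooth of dimension $rd$. There are maps
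$$
\quot_d\xleftarrow{\ t_J\ }\X_J\xrightarrow{\ s_J\ }C_J:=\prod_{\text{blocks }B}C^{(|B|)}
$$
given by $E_0$ and by the supports of the successive quotients. They satisfy $\sigma t_J=a_Js_J$, where $a_J:C_J\to C^{(d)}$ is the finite map which adds divisors. The subspaces $H^0(E_j/E_0)\subset H^0(V/E_0)$ define a map $\X_J\to\Fl_J$, along which we pull back the line bundles $\CL^\nu$.

We omit the subscript when $J=\{1,\dots,d-1\}$. In this case $E_i/E_{i-1}$ is a skyscraper sheaf at a point $x_i$, and $s=(x_1,\dots,x_d)$ factors as
\begin{equation}
\label{eqn:tower}
\X=\X^0\to\X^1\to\dots\to\X^d=C^d,
\end{equation}
where $\X^i$ parameterizes $x_1,\dots,x_i$ and $E_i\subset\dots\subset E_d$. Given these data, $E_{i-1}$ amounts to a rank one quotient of the fiber $E_i|_{x_i}$. Thus $\X^{i-1}\to\X^i$ is a $\BP^{r-1}$-bundle with $\CO(1)=\CL_i$, and $\CL_{i+1},\dots,\CL_d$ come from its base.

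The forgetful map $p_J:\X\to\X_J$ is surjective, since finite length sheaves have composition series. In particular $\X_J$ is irreducible. We have $s_Jp_J=\rho_Js$, where $\rho_J:C^d\to C_J$ is the quotient map.

\begin{lemma}
\label{lem:summand}
Every $A\in\DD_{\X_J}$ is a direct summand of $p_{J*}p_J^*A$.
\end{lemma}

\begin{proof}
The map $p_J$ is a surjection of smooth projective varieties of equal dimension. Its Jacobian and the trace of Grothendieck duality give
$$
\CO_{\X_J}\to p_{J*}\CO_\X\to p_{J*}\omega_{\X/\X_J}\to\CO_{\X_J}.
$$
The composition is multiplication by $\deg p_J\neq0$ on the dense open set over which $p_J$ is finite \'etale, hence everywhere. Now tensor with $A$.
\end{proof}

Call a non-zero $\chi\in\BZ^d$ \emph{negligible} if its first non-zero entry lies strictly between $-r$ and $0$.

\begin{lemma}
\label{lem:tower}
(a) We have $s_{J*}\CO=\CO$.

(b) Let $G$ be a vector bundle on $\X_J$. Suppose that $p_J^*G$ has a filtration whose quotients have the form $\CL^\chi\otimes s^*(\text{vector bundle})$ with $\chi$ negligible. Then $s_{J*}G=0$.
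\end{lemma}

\begin{proof}
By Lemma \ref{lem:summand}, $s_{J*}G$ is a summand of $\rho_{J*}s_*p_J^*G$ for every $G$. For $G=\CO$, the latter object is the sheaf $\rho_{J*}\CO$, so $s_{J*}\CO$ is a sheaf. It equals $\CO$ by Stein factorization, because $C_J$ is normal and the general fiber of $s_J$ is $(\BP^{r-1})^d$.

For (b), it suffices to show that $s_*\CL^\chi=0$ if $\chi$ is negligible. Let $\chi_i$ be the first non-zero entry, and push forward along \eqref{eqn:tower} using \eqref{eqn:proj}. The first $i-1$ steps give the line bundle $\CL_i^{\chi_i}\otimes\dots\otimes\CL_d^{\chi_d}$ on $\X^{i-1}$, and the next step gives zero.
\end{proof}

\begin{remark}
\label{rem:family}
One may replace $V$ by a rank $r$ bundle on $Y\times C$, where $Y$ is a smooth projective variety. Then $s_J$ takes values in $Y\times C_J$, and both lemmas hold with the same proofs. We use this only in Subsection \ref{sub:main result}.
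\end{remark}

\section{The semi-orthogonal decomposition}

\subsection{Indexing}

For dominant $\lambda$, a subscript $\lambda$ stands for $J=\{j\mid\lambda_j<\lambda_{j+1}\}$. We put
$$
\Phi_\lambda:\DD_{C_\lambda}\to\DD_{\quot_d},\qquad\Phi_\lambda(\gamma)=t_{\lambda*}(\CL^\lambda\otimes s_\lambda^*\gamma).
$$
The evaluation map $t_\lambda^*S^\lambda T\twoheadrightarrow\CL^\lambda$ on $\X_\lambda$ is adjoint to a morphism
$$
u_\lambda:S^\lambda T\to\Phi_\lambda(\CO).
$$
Let $\Lambda$ be the set of dominant weights with entries in $[0,r-1]$. A composition $\bd$ corresponds to the $\lambda\in\Lambda$ in which $i$ occurs $d_i$ times, and then $\Phi_{\bd}=\Phi_\lambda$. This bijection reverses the lexicographic orders. Any dominant $\mu\preceq\lambda$ with $\lambda\in\Lambda$ again lies in $\Lambda$.

All our varieties map compatibly to $C^{(d)}$. To work \emph{over} an open set $U\subset C^{(d)}$ means to replace each of them by the preimage of $U$. The functors $\Phi_\lambda$ commute with this restriction. We write $\langle\,\cdots\rangle$ for the smallest triangulated subcategory which contains the given objects and is closed under direct summands.

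\subsection{Morphisms from Schur functors}

\begin{proposition}
\label{prop:hom}
Let $\lambda,\mu\in\Lambda$. Over any open $U\subset C^{(d)}$, and for any $\gamma\in\DD_{C_\lambda}$:

(a) $\Hom^\bullet(S^\mu T,\Phi_\lambda(\gamma))=0$ if $\mu>\lambda$;

(b) the map $f\mapsto\Phi_\lambda(f)\circ u_\lambda$ is a bijection $\Hom^\bullet(\CO,\gamma)\to\Hom^\bullet(S^\lambda T,\Phi_\lambda(\gamma))$.
\end{proposition}

\begin{proof}
Put $G=t_\lambda^*(S^\mu T)^\vee\otimes\CL^\lambda$. By adjunction and the projection formula,
$$
\Hom^\bullet(S^\mu T,\Phi_\lambda(\gamma))=\Hom^\bullet(\CO,(s_{\lambda*}G)\otimes\gamma).
$$
The bundle $p_\lambda^*G$ is filtered by the $\CL^{\lambda-\nu}$, where $\nu$ runs over the weights of $S^\mu$. Both $\lambda$ and $\nu$ have entries in $[0,r-1]$, so $\lambda-\nu$ is negligible whenever $\nu>\lambda$. Moreover $\nu\geq\mu$ by \eqref{eqn:orders}.

If $\mu>\lambda$, Lemma \ref{lem:tower}(b) therefore gives $s_{\lambda*}G=0$. If $\mu=\lambda$, the weight $\nu=\lambda$ accounts for the subbundle $\CO\subset G$ given by the evaluation map, and Lemma \ref{lem:tower}(b) applies to $G/\CO$. Hence $\CO=s_{\lambda*}\CO\to s_{\lambda*}G$ is an isomorphism. It induces the map in (b).
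\end{proof}

\subsection{The Koszul complex}

\begin{definition}
An affine open set $U\subset C^{(d)}$ is \emph{small} if there is a rational function $z$ on $C$ such that, for every divisor $D\in U$, the function $z$ is regular along $D$ and $1,z,\dots,z^{d-1}$ is a basis of $H^0(\CO_D)$.
\end{definition}

Small sets form a basis of the Zariski topology. Indeed, the condition on $D$ is open, and it holds if $z$ has distinct values and non-zero differential at the distinct points of $D$.

\begin{proposition}
\label{prop:koszul}
Let $\lambda$ be any dominant weight. Over a small open set:

(a) $t_*\CL^\nu\in\langle S^\mu T\mid\mu\preceq\lambda\rangle$ for every permutation $\nu$ of $\lambda$;

(b) $\Cone(u_\lambda)\in\langle S^\mu T\mid\mu\prec\lambda\rangle$.
\end{proposition}

\begin{proof}
Multiplication by $z$ is an endomorphism of $T$. By Cramer's rule, $\CF$ is a sheaf on the divisor of $\det\CE\to\det V$. This divisor is finite over $\quot_d$, and $z$ generates its structure sheaf as an algebra. So, after any base change, flat quotients of $\CF$ correspond to $z$-stable subbundles of $T$. In other words, $\X_J\subset\Fl_J$ is the zero scheme of the section induced by $z$ of the bundle
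$$
\Theta=\mathcal{E}nd(T)\big/\{\text{endomorphisms preserving the flag}\}.
$$
This is the relative tangent bundle of $\phi_J$. Since $\dim\X_J=\dim\quot_d$, the section is regular, and $\CO_{\X_J}$ has the Koszul resolution
$$
\dots\to\wedge^2\Theta^\vee\to\Theta^\vee\to\CO_{\Fl_J}.
$$

Let $\nu$ be a permutation of $\lambda$ which is constant on the blocks of $J$. Then $t_{J*}\CL^\nu$ is an iterated extension of the objects $\phi_{J*}(\wedge^n\Theta^\vee\otimes\CL^\nu)[n]$. These may be computed after pull-back to $\Fl$, since $\CO_{\Fl}$ pushes forward to $\CO_{\Fl_J}$. On $\Fl$, the bundle $\wedge^n\Theta^\vee\otimes\CL^\nu$ is filtered by the line bundles
$$
\CL^{\nu-\alpha_I},\qquad\alpha_I=\sum_{(i,j)\in I}(\varepsilon_j-\varepsilon_i),
$$
where $I$ runs over the sets of $n$ pairs $i<j$ with $i$ and $j$ in different blocks.

Now $\delta=\sum_{i<j}\varepsilon_j$. Thus the vectors $\delta-\alpha_I$, for arbitrary sets of pairs $I$, are exactly the sums obtained by picking one of $\varepsilon_i,\varepsilon_j$ from each pair. This collection is stable under $S_d$, so for each $w$ and $I$ there is a set of pairs $I'$ with
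\begin{equation}
\label{eqn:pairs}
w(\delta-\alpha_I)=\delta-\alpha_{I'}.
\end{equation}
By \eqref{eqn:bott}, $\phi_*\CL^{\nu-\alpha_I}$ is therefore zero or a shift of $S^\mu T$, where for some $w$
\begin{equation}
\label{eqn:chain}
\mu=w\nu-\alpha_{I'}\preceq w\nu\preceq\lambda.
\end{equation}
Taking $J=\{1,\dots,d-1\}$ proves (a).

For (b), take $\X_J=\X_\lambda$ and $\nu=\lambda$. The term $n=0$ is $S^\lambda T$, and its map to $t_{\lambda*}\CL^\lambda$ is $u_\lambda$. It remains to see that $\mu\neq\lambda$ if $I\neq\emptyset$. If $\mu=\lambda$, then \eqref{eqn:chain} forces $w\lambda=\lambda$ and $\alpha_{I'}=0$. The scalar product of \eqref{eqn:pairs} with $\lambda=w\lambda$ then gives
$$
0=\lambda\cdot\alpha_I=\sum_{(i,j)\in I}(\lambda_j-\lambda_i).
$$
Each summand is positive, because $i$ and $j$ lie in different blocks. Hence $I=\emptyset$.
\end{proof}

For example, if $d=2$ and $\lambda=(0,2)$, the proof produces over a small set the exact triangle $\wedge^2T\to S^2T\to\Phi_\lambda(\CO)$.

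\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
\emph{Full faithfulness and semi-orthogonality.} Let $\lambda,\mu\in\Lambda$ with $\mu>\lambda$. We must show that for all $\gamma,\gamma'$ in the relevant categories,
\begin{gather}
\Phi_\lambda:\Hom^\bullet(\gamma,\gamma')\to\Hom^\bullet(\Phi_\lambda(\gamma),\Phi_\lambda(\gamma'))\quad\text{is bijective},\label{eqn:ff}\\
\Hom^\bullet(\Phi_\mu(\gamma),\Phi_\lambda(\gamma'))=0.\label{eqn:so}
\end{gather}
We first work over a small set. There $C_\lambda$ and $C_\mu$ are smooth and affine, so their derived categories equal $\langle\CO\rangle$, and we may assume $\gamma=\CO$. By Proposition \ref{prop:koszul}(b) and \eqref{eqn:orders}, both $\Phi_\mu(\CO)$ and $\Cone(u_\lambda)$ lie in
$$
\langle S^\kappa T\mid\kappa\in\Lambda,\ \kappa>\lambda\rangle.
$$
By Proposition \ref{prop:hom}(a), the functor $\Hom^\bullet(-,\Phi_\lambda(\gamma'))$ vanishes on this category. This proves \eqref{eqn:so}. It also shows that the second arrow in
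$$
\Hom^\bullet(\CO,\gamma')\xrightarrow{\ \Phi_\lambda\ }\Hom^\bullet(\Phi_\lambda(\CO),\Phi_\lambda(\gamma'))\xrightarrow{\ \circ\, u_\lambda\ }\Hom^\bullet(S^\lambda T,\Phi_\lambda(\gamma'))
$$
is bijective. So is the composition, by Proposition \ref{prop:hom}(b), and \eqref{eqn:ff} follows.

To globalize, note that the compatibility of $\RHom$ with pull-back, tensor product and push-forward gives a morphism of complexes on $C^{(d)}$,
$$
a_{\lambda*}\RHom(\gamma,\gamma')\to\sigma_*\RHom(\Phi_\lambda(\gamma),\Phi_\lambda(\gamma')).
$$
On hypercohomology over an open set $U$, it induces the map \eqref{eqn:ff} over $U$. Since small sets form a basis, this morphism is an isomorphism. For the same reason $\sigma_*\RHom(\Phi_\mu(\gamma),\Phi_\lambda(\gamma'))=0$. Taking $U=C^{(d)}$ gives \eqref{eqn:ff} and \eqref{eqn:so} globally.

\medskip

\emph{Generation.} Let $A\in\DD_{\quot_d}$. By Lemma \ref{lem:summand} with $J=\emptyset$, it is a summand of $t_*t^*A$. By the Beilinson--Orlov theorem applied to \eqref{eqn:tower}, the objects $\CL^\nu\otimes s^*\gamma$ with $0\leq\nu_i<r$ generate $\DD_\X$. Over a small set, every $\gamma\in\DD_{C^d}$ lies in $\langle\CO\rangle$, and hence
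\begin{equation}
\label{eqn:generation}
A\in\langle t_*\CL^\nu\mid0\leq\nu_i<r\rangle\subset\langle S^\lambda T\mid\lambda\in\Lambda\rangle\subset\langle\Phi_\lambda(\CO)\mid\lambda\in\Lambda\rangle.
\end{equation}
The first inclusion is Proposition \ref{prop:koszul}(a). The second follows from Proposition \ref{prop:koszul}(b) by induction on $\prec$.

The functors $\Phi_\lambda$ are Fourier--Mukai functors between smooth projective varieties, so they have both adjoints. Their images thus form a semi-orthogonal sequence of admissible subcategories. Such a sequence generates the ambient triangulated category as soon as its right orthogonal is zero \cite[\S 1]{bk}. Let $A$ lie in this orthogonal, and put $N=\sigma_*\RHom(\Phi_\lambda(\CO),A)$. By adjunction and the projection formula,
$$
\Hom(N,N)=\Hom(\sigma^*N\otimes\Phi_\lambda(\CO),A)=\Hom(\Phi_\lambda(a_\lambda^*N),A)=0.
$$
So $N=0$, which means that $\Hom^\bullet(\Phi_\lambda(\CO),A)=0$ over every open set. As this holds for all $\lambda\in\Lambda$, formula \eqref{eqn:generation} shows that $A$ vanishes over every small set. Hence $A=0$.
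\end{proof}

\section{The cohomology of tautological bundles}

\subsection{Determinants}

For a line bundle $N$ on $C$, let $N^{(d)}$ be the descent of $N^{\boxtimes d}$ along $\rho:C^d\to C^{(d)}$. The K\"unneth formula gives $H^\bullet(N^{(d)})=S^dH^\bullet(C,N)$. We recall that
\begin{equation}
\label{eqn:det}
\det(M\otimes N)^{[d]}\cong\det M^{[d]}\otimes\sigma^*N^{(d)}.
\end{equation}
It suffices to check this for all $M$ and for $N=\CO(x)$, $x\in C$. The sequence $0\to M\to M(x)\to\BC_x\to0$ identifies the ratio of the two determinants with the restriction of $\det V\otimes(\det\CE)^{-1}$ to $\quot_d\times\{x\}$. By the definition of $\sigma$, this is the pull-back of $\CO(x+C^{(d-1)})=\CO(x)^{(d)}$.

We will use the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{kmm}. It states that if $f:Y\to Z$ is a proper surjection of varieties with $Y$ smooth, and $H$ is an $f$-nef and $f$-big line bundle, then $R^if_*(\omega_Y\otimes H)=0$ for $i>0$.

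\begin{proposition}
\label{prop:det}
We have $H^\bullet(\quot_d,\det M^{[d]})\cong\wedge^dH^\bullet(C,V\otimes M)$.
\end{proposition}

\begin{proof}
Replacing $V$ by $V\otimes M$, we may assume $M=\CO_C$. By the K\"unneth formula, it is enough to show that
\begin{equation}
\label{eqn:sign}
\sigma_*\det T\cong(\rho_*V^{\boxtimes d})^{\mathrm{sgn}},
\end{equation}
where the superscript denotes anti-invariants for $S_d$. If $C'\subset C$ is an affine open set, then over $(C')^{(d)}$ the bundle $\det T$ is generated by the sections
\begin{equation}
\label{eqn:sections}
v_1\wedge\dots\wedge v_d,\qquad v_i\in H^0(C',V).
\end{equation}
These affine sets $(C')^{(d)}$ cover $C^{(d)}$.

\emph{Higher direct images.} The line bundle $H=t^*\det T=\CL_1\otimes\dots\otimes\CL_d$ on $\X$ is $s$-nef by \eqref{eqn:sections}. It is $s$-big, as it restricts to $\CO(1,\dots,1)$ on the general fiber $(\BP^{r-1})^d$. The $i$-th step of \eqref{eqn:tower} has relative canonical bundle $\CL_i^{-r}\otimes\det E_i|_{x_i}$. Its second factor comes from $C^d$, because $\det E_i=(\det V)(-x_{i+1}-\dots-x_d)$ in families. So $H$ agrees with $\omega_\X\otimes H^{r+1}$ up to a pull-back from $C^d$, and $R^is_*H=0$ for $i>0$. By Lemma \ref{lem:summand}, $\sigma_*\det T$ is a summand of $\rho_*s_*H$, hence a sheaf.

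\emph{Sections.} A point of $P=\BP(V)^d$ over $(x_1,\dots,x_d)\in C^d$ gives a map $V\to\bigoplus_i\BC_{x_i}$. On the open set $P^\circ$ where this map is onto, we obtain a dominant $S_d$-invariant morphism $f:P^\circ\to\quot_d$ over $C^{(d)}$. The bundle $f^*T$ is the direct sum of the $d$ bundles $\CO(1)$, which $S_d$ permutes. Thus a local section of $\sigma_*\det T$ pulls back to an anti-invariant section of $\CO(1,\dots,1)$, and \eqref{eqn:sections} pulls back to
\begin{equation}
\label{eqn:alternant}
\sum_{w\in S_d}\mathrm{sgn}(w)\,v_{w(1)}\boxtimes\dots\boxtimes v_{w(d)}.
\end{equation}
Every such pull-back extends across $P\setminus P^\circ$. Indeed, on this locus either three of the $x_i$ coincide or two of the points of $\BP(V)$ coincide, so it has codimension at least $2$ if $r\geq2$. If $r=1$, then $\sigma$ is an isomorphism, so the sections \eqref{eqn:sections} generate $\sigma_*\det T$, and their pull-backs \eqref{eqn:alternant} are regular on $P$.

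The push-forward of $\CO(1,\dots,1)$ to $C^d$ is $V^{\boxtimes d}$. Hence $f^*$ maps the left side of \eqref{eqn:sign} to the right side. It is injective because $f$ is dominant. It is surjective because the elements \eqref{eqn:alternant} span the anti-invariants of $H^0(C',V)^{\otimes d}$.
\end{proof}

\subsection{Exterior powers}

Fix $0\leq\ell\leq d$, and let $\lambda=(0,\dots,0,1,\dots,1)$ with $\ell$ ones. Then $\X_\lambda$ parameterizes chains $E_0\subset E_{d-\ell}\subset V$. Let $g:\X_\lambda\to\quot_\ell$ be the map given by $E_{d-\ell}$.

\begin{proposition}
\label{prop:wedge}
The surjection $t_\lambda^*M^{[d]}\to g^*M^{[\ell]}$ induces an isomorphism
$$
\wedge^\ell M^{[d]}\to t_{\lambda*}\,g^*\det M^{[\ell]}.
$$
\end{proposition}

\begin{proof}
The statement is local on $C^{(d)}$, and $M$ is trivial near any finite subset of $C$. We may thus work over a small set and assume $M=\CO_C$, in which case the map is $u_\lambda$. A dominant $\mu\preceq\lambda$ has entries in $\{0,1\}$ with sum $\ell$, so it equals $\lambda$. Hence $\Cone(u_\lambda)=0$ by Proposition \ref{prop:koszul}(b).
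\end{proof}

\subsection{The Ext groups}
\label{sub:main result}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
Write $W_n=\bigotimes_{i=1}^k\wedge^{\ell_i}M_i^{[n]}$, a bundle on $\quot_n$. We claim that for every line bundle $N$ on $C$,
\begin{multline}
\label{eqn:reduction}
\Ext^\bullet_{\quot_d}\left(W_d,\wedge^\ell M^{[d]}\otimes\sigma^*N^{(d)}\right)\\
\cong\Ext^\bullet_{\quot_\ell}\left(W_\ell,\det(M\otimes N)^{[\ell]}\right)\otimes S^{d-\ell}H^\bullet(C,N).
\end{multline}
Via $g$, the variety $\X_\lambda$ is the relative Quot scheme of length $d-\ell$ quotients of the universal subsheaf on $\quot_\ell\times C$. Let $q:\X_\lambda\to\quot_\ell\times C^{(d-\ell)}$ be its support map. By Proposition \ref{prop:wedge} and \eqref{eqn:det}, the left side of \eqref{eqn:reduction} is
$$
H^\bullet\left(\X_\lambda,\ t_\lambda^*W_d^\vee\otimes q^*\left(\det(M\otimes N)^{[\ell]}\boxtimes N^{(d-\ell)}\right)\right).
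$$
So the claim follows once we show that $q_*t_\lambda^*W_d^\vee\cong W_\ell^\vee\boxtimes\CO$.

Let $G$ be the quotient of $t_\lambda^*W_d^\vee$ by its subbundle $g^*W_\ell^\vee$. On the variety of complete chains $E_0\subset E_1\subset\dots\subset E_{d-\ell}$, the kernel of $M_i^{[d]}\to M_i^{[\ell]}$ is filtered by the line bundles $\CL_j\otimes M_i|_{x_j}$, $1\leq j\leq d-\ell$. Each $\CL_j$ occurs at most once in a graded piece of an exterior power. Thus the pull-back of $G$ is filtered by bundles
$$
\CL^\chi\otimes(\text{pull-back from }\quot_\ell\times C^{d-\ell}),\qquad0\neq\chi\in\{-k,\dots,0\}^{d-\ell}.
$$
These $\chi$ are negligible since $k<r$. Lemma \ref{lem:tower} and Remark \ref{rem:family} give $q_*G=0$ and $q_*\CO=\CO$, which proves \eqref{eqn:reduction}.

We now argue by induction on $k$. Formula \eqref{eqn:reduction} with $N=\CO_C$ reduces the theorem to the case $\ell=d$ (if some $\ell_i>\ell$, then $W_\ell=0$ and both sides vanish). For $k=0$, this case is Proposition \ref{prop:det}. For $k>0$, formula \eqref{eqn:det} gives
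$$
(\wedge^{\ell_k}M_k^{[d]})^\vee\otimes\det M^{[d]}\cong\wedge^{d-\ell_k}M_k^{[d]}\otimes\sigma^*(M\otimes M_k^\vee)^{(d)}.
$$
Let $W'_n$ be the product of the first $k-1$ factors of $W_n$. Applying \eqref{eqn:reduction} with $(W',d-\ell_k,M_k,M\otimes M_k^\vee)$ in place of $(W,\ell,M,N)$, we obtain
$$
\Ext^\bullet\left(W_d,\det M^{[d]}\right)\cong\Ext^\bullet\left(W'_{d-\ell_k},\det M^{[d-\ell_k]}\right)\otimes S^{\ell_k}H^\bullet(C,M\otimes M_k^\vee).
$$
If $\ell_i>d-\ell_k$ for some $i<k$, the right side is zero, as required. Otherwise the induction hypothesis completes the proof.
\end{proof}

\end{document}
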